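\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Homology cells and logarithmic Riemann--Roch]{Homology cells, logarithmic Riemann--Roch and the complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Peternell proved that a K\"ahler compactification of an $n$-dimensional homology cell by a smooth divisor is $(\PP^n,\PP^{n-1})$, apart from one possible exceptional type when $n\equiv3\pmod4$. We give a short proof of their full statement. One Riemann--Roch identity for logarithmic forms yields the sum and the product of two Chern numbers, and the two cases of the theorem are the two ways of ordering these numbers. No homotopy theory is needed.
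\end{abstract}

\maketitle

\section{Introduction}

Problem 27 on Hirzebruch's list \cite{Hi54} asks for the compactifications of $\mathbb{C}^n$ with second Betti number one. If the compactification is K\"ahler and its boundary is smooth, the only answer is $(\PP^n,\PP^{n-1})$. This is due to van de Ven \cite{vdV} and Fujita \cite{Fu} for $n\le6$, and to Chi Li and Zhou \cite{LZ}, who use symplectic homology, for all $n$. Fujita conjectured that only the homology of $\mathbb{C}^n$ should matter.

Throughout, $M$ is a connected compact K\"ahler manifold of dimension $n\ge2$, and $i\colon D\hookrightarrow M$ is a smooth divisor.

\begin{definition}
The complement $M\setminus D$ is a \emph{homology cell} if the map $i_*\colon H_k(D;\ZZ)\to H_k(M;\ZZ)$ is an isomorphism for $0\le k\le 2n-2$.
\end{definition}

\begin{conjecture}[Fujita \cite{Fu}]\label{conj}
If $D$ is ample and $M\setminus D$ is a homology cell, then $(M,D)$ is $\PP^n$ with a hyperplane.
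\end{conjecture}

Peternell \cite{Pe} settled the even dimensions, and Ping Li added the dimensions $n\equiv1\pmod4$. The purpose of this note is to give a simpler proof of their combined result, the main theorem of \cite{LP}.

\begin{theorem}[Li--Peternell]\label{main}
Suppose that $M\setminus D$ is a homology cell.
\begin{enumerate}
\item For $n\not\equiv3\pmod4$, the pair $(M,D)$ is $\PP^n$ with a hyperplane.
\item For $n\equiv3\pmod4$, there is at most one further possibility: $M$ is Fano of Picard number one and index $\frac12(n+1)$, the divisor $D$ belongs to $|\OO_M(1)|$, and
\[
c_{n-1}(M)=n(n+1)\,x^{n-1},\qquad c_{n-2}(D)=n^2\,x_0^{n-2}.
\]
Here $x$ and $x_0$ denote the ample generators of $H^2(M;\ZZ)$ and $H^2(D;\ZZ)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The restriction $n\ge2$ is also made in \cite[\S2]{LP}. It is needed, since every curve with a marked point satisfies the definition above.
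\end{remark}

\begin{corollary}\label{cor}
The same conclusions hold if $M\setminus D$ has the integral homology of a point, and in particular if it is contractible.
\end{corollary}

The proof in \cite{LP} has three stages. First the cohomology ring is determined, with the help of the Albanese map. Next the Chern number formula of Libgober and Wood \cite{LW} is quoted for both $M$ and $D$, and elimination leaves two values for $c_1(M)$. Finally $M$ is shown to be homotopy equivalent to $\PP^n$, by means of the simple connectedness of Fano manifolds, a map to $K(\ZZ,2)$ and Whitehead's theorem, so that Wu's formula gives the parity of $c_1(M)$.

We work with the logarithmic tangent bundle instead. Its $\chi_y$-genus is the constant $1$, and four coefficients of this identity give all the Chern numbers in the theorem. The Libgober--Wood formula is not quoted, and there is no elimination. A cup product replaces the Albanese map, and a single Riemann--Roch number replaces the entire third stage. As in \cite{LP}, the last step is the criterion of Kobayashi and Ochiai.

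Several ingredients are borrowed. The statement of Lemma \ref{ring} is Fujita's \cite[Thm 2]{Fu}, and the first step of its proof is the one in \cite[\S2]{LP}. Expanding the $\chi_y$-genus at $y=-1$ goes back to \cite{NR,LW,Sa}. The idea of combining the resulting constraints on $M$ and $D$ is Peternell's \cite{Pe}, and Proposition \ref{key} is a logarithmic form of his dichotomy. The parity argument is the classical integrality of the sectional genus, which Debarre applied to cohomology projective spaces in \cite[Lemma 3]{De}. What we add is the direct derivation from one logarithmic identity, with its interpretation by sum and product.

Section \ref{prelim} lists the classical tools and computes the cohomology. Section \ref{keysec} contains the Riemann--Roch calculation, and Section \ref{proofs} completes the proofs. Section \ref{last} comments on the exceptional case.

\section{Preliminaries}\label{prelim}

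Besides Poincar\'e duality, the Hodge decomposition and the Kodaira embedding theorem, we use three classical facts.

\begin{itemize}
\item \emph{Riemann--Roch} \cite{Hi66}. A holomorphic vector bundle $F$ on a projective manifold $X$ satisfies $\chi(X,F)=\int_X\ch(F)\td(X)$.
\item \emph{Residues} \cite[\S2]{EV}. The sheaf $\Omega^1_M(\log D)$ is locally free of rank $n$, and for $1\le p\le n$ there is an exact sequence
\begin{equation}\label{res}
0\longrightarrow\Omega^p_M\longrightarrow\Lambda^p\,\Omega^1_M(\log D)\longrightarrow i_*\Omega^{p-1}_D\longrightarrow0 .
\end{equation}
\item \emph{Kobayashi--Ochiai} \cite{KO}. If an $n$-dimensional compact complex manifold $X$ has an ample line bundle $A$ with $c_1(X)=(n+1)c_1(A)$, then $X\cong\PP^n$.
\end{itemize}

In Sections \ref{prelim}--\ref{proofs} we assume that $M\setminus D$ is a homology cell. Put $L=\OO_M(D)$, $x=c_1(L)$ and $x_0=i^*x$. Cohomology has integer coefficients unless characteristic classes require rational ones.

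\begin{lemma}[Fujita]\label{ring}
We have $H^*(M)=\ZZ[x]/(x^{n+1})$ and $H^*(D)=\ZZ[x_0]/(x_0^n)$. Moreover $L$ is ample and $\int_Mx^n=1$.
\end{lemma}

\begin{proof}
Let $0\le k\le2n-2$. The restriction $i^*\colon H^k(M)\to H^k(D)$ is bijective by the universal coefficient theorem. The Gysin map $H^k(D)\to H^{k+2}(M)$ is bijective because it is Poincar\'e dual to $i_*$. Their composite is multiplication by $x$. Hence
\[
H^{2j}(M)=\ZZ x^j\cong\ZZ\quad(0\le j\le n),\qquad H^{2j+1}(M)=x^jH^1(M).
\]

For $\alpha,\beta\in H^1(M)$, write $\alpha\beta=mx$. Then $m^2x^2=(\alpha\beta)^2=0$, so $m=0$. Thus $\alpha$ annihilates $H^{2n-1}(M)=x^{n-1}H^1(M)$. Since $H^1(M)$ is torsion free, duality gives $\alpha=0$. This determines $H^*(M)$, and $i^*$ then determines $H^*(D)$.

A K\"ahler class has the form $\omega=\lambda x$, and $\int_M\omega^n=\lambda\int_D\omega^{n-1}$ shows that $\lambda>0$. So $L$ is ample, and the generator $x^n$ has integral $+1$.
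\end{proof}

The powers of a K\"ahler class therefore span the cohomology of $M$ and of $D$. Both have Hodge numbers $h^{p,q}=\delta_{pq}$, for $p,q$ up to their dimension. In particular $\Pic(M)=\ZZ L$.

\section{A key proposition}\label{keysec}

Let $E$ be the dual of $\Omega^1_M(\log D)$. By Lemma \ref{ring} we may write $c_k(E)=e_kx^k$ with $e_k\in\ZZ$. For a hyperplane in $\PP^n$ one has $e_k=\binom nk$.

By \eqref{res}, $\chi(\Lambda^pE^*)=(-1)^p+(-1)^{p-1}=0$ for $1\le p\le n$. As $\chi(\OO_M)=1$, this says that
\begin{equation}\label{one}
\sum_{p=0}^n\chi(M,\Lambda^pE^*)\,y^p=1 .
\end{equation}
The case $p=1$ of \eqref{res} gives $[E^*]=[\Omega^1_M]+1-[L^{-1}]$ in the Grothendieck group of $M$. Dualizing, we get
\begin{equation}\label{classes}
c(M)=(1+x)\,c(E),\qquad \td(M)=f(x)\td(E),
\end{equation}
where
\[
f(z)=\frac{z}{1-e^{-z}}=\frac z2+q(z),\qquad q(z)=\frac z2\coth\frac z2=1+\frac{z^2}{12}+O(z^4).
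\]

\begin{proposition}\label{key}
We have $e_{n-1}=n$, and the two numbers $ne_1$ and $e_{n-2}$ are $n^2$ and $\binom n2$ in some order.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_n$ be the Chern roots of $E$. Since $f(z)e^{-z}=q(z)-z/2$, Riemann--Roch turns \eqref{one} into
\[
1=\int_Mf(x)\prod_{j=1}^nf(a_j)(1+ye^{-a_j})
=\int_Mf(x)\prod_{j=1}^n\Big(\frac{1-y}{2}\,a_j+(1+y)\,q(a_j)\Big).
\]
Substituting $y=(t-2)/(t+2)$ gives
\begin{equation}\label{identity}
\int_Mf(x)\prod_{j=1}^n\big(a_j+t\,q(a_j)\big)=\Big(1+\frac t2\Big)^n .
\end{equation}

Write $c_m=c_m(E)$, which is zero unless $0\le m\le n$. Modulo classes of complex degree at least $m+4$, the coefficient of $t^{n-m}$ in the product is
\[
c_m+\frac1{12}\sum_{|J|=m}\ \sum_{l\notin J}a_l^2\prod_{j\in J}a_j
\;=\;c_m+\frac1{12}\big(c_1c_{m+1}-(m+2)\,c_{m+2}\big).
\]
For $m\ge n-3$ the omitted classes vanish. Multiply by $f(x)=1+\frac x2+\frac{x^2}{12}+O(x^4)$ and integrate. The coefficients of $1,t,t^2,t^3$ in \eqref{identity} then read, after clearing denominators,
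\begin{align*}
e_n&=1, & e_{n-2}+e_1e_{n-1}-ne_n&=3\tbinom n2,\\
e_{n-1}&=n, & e_1e_{n-2}-(n-1)e_{n-1}&=3\tbinom n3 .
\end{align*}
(For $n=2$ the last equation is $0=0$.) Inserting the left column into the right one, we obtain
\[
ne_1+e_{n-2}=n^2+\tbinom n2,\qquad ne_1\cdot e_{n-2}=n^2\cdot\tbinom n2 .
\]
Two numbers are determined up to order by their sum and product.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{classes} we have $c_1(M)=rx$ with $r=e_1+1$. Proposition \ref{key} leaves two cases.

If $ne_1=n^2$, then $r=n+1$, and $M\cong\PP^n$ by Kobayashi--Ochiai. Since $D^n=1$, the divisor $D$ is a hyperplane.

Otherwise $ne_1=\binom n2$ and $e_{n-2}=n^2$, so $r=\frac12(n+1)$. The class $(1-e^{-x})^{n-1}$ is an integral combination of the classes $\ch(L^{-j})$. By Riemann--Roch, the number
\[
\int_M(1-e^{-x})^{n-1}\td(M)=\frac{r-(n-1)}2=\frac{3-n}4
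\]
is therefore an integer. Hence $n\equiv3\pmod4$, which proves (1).

In this second case $M$ is Fano of index $\frac12(n+1)$ with $D\in|\OO_M(1)|$, because $L$ is the ample generator of $\Pic(M)$. Finally, \eqref{classes} and the normal bundle formula $i^*c(M)=(1+x_0)\,c(D)$ give $c(D)=i^*c(E)$. Thus
\[
c_{n-2}(D)=n^2x_0^{n-2},\qquad c_{n-1}(M)=(e_{n-1}+e_{n-2})\,x^{n-1}=n(n+1)\,x^{n-1},
\]
which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lefschetz duality gives $H_k(M,D)\cong H^{2n-k}(M\setminus D)=0$ for $k\le2n-1$. By the exact sequence of the pair, $M\setminus D$ is a homology cell.
\end{proof}

\section{Remarks on the case $n\equiv3\pmod4$}\label{last}

For $n=3$ the second ordering is impossible, since $e_1=e_{n-2}$ would equal both $1$ and $9$. We do not decide Conjecture \ref{conj} in the other dimensions $n\equiv3\pmod4$.

The second ordering does occur if integral homology is replaced by rational homology. Let $n$ be even and let $D\subset\PP^n$ be a smooth quadric. Then $D$ has the Hodge numbers of $\PP^{n-1}$, so \eqref{one} and \eqref{identity} remain valid. Here $c_1(E)=\frac12(n-1)x$, and the same four coefficients give
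\[
\int c_1(E)\,c_{n-1}(E)=\binom n2,\qquad \int x^2\,c_{n-2}(E)=n^2 .
\]
These are the values for a hyperplane, interchanged. This explains why \eqref{identity} admits a second solution. It also shows that the integrality of the generator $x$, used in Section \ref{proofs}, cannot be dispensed with.

\begin{thebibliography}{Hi66}

\bibitem[De]{De} O.~Debarre, \emph{Cohomological characterizations of the complex projective space}, arXiv:1512.04321.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fu]{Fu} T.~Fujita, \emph{On topological characterizations of complex projective spaces and affine linear spaces}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{56} (1980), 231--234.

\bibitem[Hi54]{Hi54} F.~Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. \textbf{60} (1954), 213--236.

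\bibitem[Hi66]{Hi66} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem[KO]{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[LZ]{LZ} C.~Li and Z.~Zhou, \emph{K\"ahler compactification of $\mathbb{C}^n$ and Reeb dynamics}, Invent. Math. (2025), doi:10.1007/s00222-025-01377-2.

\bibitem[LP]{LP} P.~Li and T.~Peternell, \emph{Compactification of homology cells, Fujita's conjectures and the complex projective space}, arXiv:2502.01072.

\bibitem[LW]{LW} A.~S.~Libgober and J.~W.~Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

\bibitem[NR]{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Generalised Prym varieties as fixed points}, J. Indian Math. Soc. \textbf{39} (1975), 1--19.

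\bibitem[Pe]{Pe} T.~Peternell, \emph{Compactifications of $\mathbb{C}^n$ and the complex projective space}, arXiv:2410.07207.

\bibitem[Sa]{Sa} S.~M.~Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology \textbf{35} (1996), 137--155.

\bibitem[vdV]{vdV} A.~van de Ven, \emph{Analytic compactifications of complex homology cells}, Math. Ann. \textbf{147} (1962), 189--204.

\end{thebibliography}

\end{document}
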